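\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hs}{\mathcal{H}}
\DeclareMathOperator{\argmin}{argmin}
\DeclareMathOperator{\dist}{dist}

\title{The Limits of Heavy Ball Acceleration for Convex Optimization and Monotone Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In continuous time, the Heavy Ball system minimizes a smooth convex function at Nesterov's rate, even in the presence of noise. We show that Polyak's algorithm does not inherit this property, however its parameters are selected. We construct a single convex function with Lipschitz continuous gradient on a separable Hilbert space on which no Heavy Ball sequence with momentum coefficients in $[0,1]$, or more generally with bounded momentum products, has the rate $\mathcal O(k^{-p})$ for any $p>9/5$. The step sizes are arbitrary nonnegative numbers, and all parameters may be random, adaptive, or chosen with complete knowledge of the function. For step sizes of order at most $\sqrt k$, the error stays above a multiple of $k^{-3/2-\varepsilon}$ at every iteration. The exponent $3/2$ is optimal in this class. A discretization on a random time grid attains it under square summable weighted noise, and its iterates converge weakly almost surely. Finally, we show that momentum without a correction term gives no acceleration for monotone equations.
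\end{abstract}

\section{Introduction}

Let $\Hs$ be a separable real Hilbert space and $f:\Hs\to\R$ a convex function with Lipschitz continuous gradient. We consider the problem
\begin{align}\label{eq:opt}
\min_{x\in\Hs}f(x),
\end{align}
assume that $\argmin f\neq\emptyset$, and normalize the Lipschitz constant to $1$. Bo\c{t} and Schindler \cite{BS} studied the stochastic Heavy Ball system
\begin{align}\tag{SHBF}\label{eq:SHBF}
dY(t)=X(t)dt,\qquad dX(t)=\big(-\lambda X(t)-b(t)\nabla f(Y(t))\big)dt+\sigma(t)dW(t).
\end{align}
For square integrable $\sigma$ and nondecreasing $b$ with $\sup\dot b/b<\lambda$, they proved that almost surely $f(Y(t))-\inf f=o(1/b(t))$ and $Y(t)$ converges weakly. A change of time, used in the deterministic case in \cite{ABHN}, turns an instance of \eqref{eq:SHBF} into the Su--Boyd--Cand\`es system \cite{SBC}. In continuous time, therefore, the Heavy Ball is as fast as the model of Nesterov's method \cite{Nesterov}.

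The algorithmic question behind these results is whether Polyak's method \cite{Polyak}
\begin{align}\tag{HB}\label{eq:HB}
x_{k+1}=x_k+\beta_k(x_k-x_{k-1})-\eta_k\nabla f(x_k)\quad\forall k\geq1,\qquad x_1=x_0,
\end{align}
reaches the optimal rate $\mathcal O(1/k^2)$ under some rule for choosing $\beta_k$ and $\eta_k$. We call the parameters \emph{$B$-admissible}, where $B\geq1$, if
\begin{align}\label{eq:adm}
\beta_k\geq0,\qquad\eta_k\geq0,\qquad\beta_{k+1}\cdots\beta_j\leq B\quad\forall j>k\geq1.
\end{align}
The usual range $\beta_k\in[0,1]$ is covered with $B=1$.

On quadratic functions, \eqref{eq:HB} accelerates. For general convex functions, Ghadimi, Feyzmahdavian and Johansson \cite{GFJ} obtained the rate $\mathcal O(1/k)$. Lessard, Recht and Packard \cite{LRP} found that Polyak's tuning can cycle. Goujaud, Taylor and Dieuleveut \cite{GTD} proved that no constant parameters accelerate on smooth strongly convex functions. Negative results for particular conjugate gradient rules go back to Nemirovski and Yudin \cite{NY}. Varying the parameters does help: already for $\beta_k=0$, the schedule of Altschuler and Parrilo \cite{AP} has the exponent $\log_2(1+\sqrt2)\approx1.27$.

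The closest works are two recent preprints, which we quote from memory and do not use in any proof. Ma and Zhang \cite{MZ} give a lower bound with exponent $(1+\sqrt5)/2$ for deterministic schedules fixed in advance. He and Zhang \cite{HZ} obtain the rate $\mathcal O(k^{-3/2})$ with random schedules and exact gradients. In the lower bounds just mentioned, the function is tailored to the parameters or to one particular rule. They leave open whether randomization, restarts, line searches or feedback can produce full acceleration.

Our main result, Theorem \ref{thm:lower}, excludes all of these at once within \eqref{eq:adm}, because the function is chosen \emph{before} the parameters. On this one function, no admissible sequence has the rate $\mathcal O(k^{-p})$ with $p>9/5$. If $\eta_k=\mathcal O(\sqrt k)$, the error is at least $c\,k^{-3/2-\varepsilon}$ for every $k$. Theorem \ref{thm:upper} shows that $3/2$ is the exact exponent of the latter class. It also recovers the conclusions of \cite{BS} at this rate, under the discrete form of their noise condition.

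The main tool is an instability result, Proposition \ref{prop:amp}. While the momentum is not damped, forces of size $\varepsilon$ acting in mutually orthogonal directions give an oscillator a velocity of order $\varepsilon(\sum\eta_k^2)^{1/2}$. Its successive positions are then so far apart that a smooth function can attach to them new orthogonal forces of almost that size. If $\sum\eta_k^2$ is large, this amplification can be iterated. Momentum that lasts for $N$ iterations therefore requires $\eta_k\approx N^{-1/2}$ or less, and this leads to the exponent $3/2$.

In the second part of the paper we turn to monotone equations. The systems of \cite{BS,BCN} contain a correction term given by the time derivative of the operator. A short spectral argument shows that no choice of nonnegative momentum can replace it.

\section{The case of a convex minimization problem}

\subsection{A lower bound for all parameter choices in \eqref{eq:HB}}

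\begin{thm}\label{thm:lower}
There exist a separable real Hilbert space $\Hs$, a convex function $f:\Hs\to\R$ with $1$-Lipschitz continuous gradient, and a point $x_0$ with $\dist(x_0,\argmin f)\leq1$, such that for every $B\geq1$ and all $B$-admissible parameters the sequence \eqref{eq:HB} has the following properties:
\begin{enumerate}[(i)]
\item if $N\geq1$ and $\eta_k\leq B\sqrt N$ for all $k<N$, then for every $\varepsilon>0$
$$f(x_N)-\inf f\geq c\,N^{-3/2-\varepsilon},$$
where $c>0$ depends only on $\varepsilon$ and $B$;
\item without any bound on the step sizes, $\limsup_{k\to+\infty}k^p\big(f(x_k)-\inf f\big)=+\infty$ for every $p>9/5$;
\item if $\beta_k=0$ for all $k$, then (ii) holds for every $p>3/2$.
\end{enumerate}
\end{thm}

The theorem concerns every parameter sequence, so it applies to each realization of any random or adaptive rule. We begin with notation and two elementary estimates. For $k\leq l$, $k<j$ and $i\le j$ put
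$$h_{l,k}:=\eta_k\beta_{k+1}\cdots\beta_l,\qquad R_{j,k}:=\sum_{l=k}^{j-1}h_{l,k},\qquad s(i,j):=\sum_{k=i}^{j-1}R_{j,k},\qquad u_j:=s(1,j).$$
Then $R_{j,k}\geq\eta_k$, both $R_{j,k}$ and $u_j$ are nondecreasing in $j$, and
\begin{align}\label{eq:rep}
x_j=x_0-\sum_{k<j}R_{j,k}\nabla f(x_k).
\end{align}
For $f(x)=\frac\lambda2x^2$ and $x_0=1$ we have $x_j=P_j(\lambda)$, where $P_j$ is a polynomial of degree less than $j$ with $P_j'(0)=-u_j$. If $\lambda\geq0$ and $\lambda u_j\leq1$, induction in \eqref{eq:rep} gives $1-\lambda u_k\leq P_k(\lambda)\leq1$ for $k\leq j$. Consequently,
\begin{align}\label{eq:slow}
0\leq P_j(\lambda)-1+\lambda u_j\leq(\lambda u_j)^2.
\end{align}

Let $i_1:=1$, and let $i_{r+1}\in\mathbb N\cup\{+\infty\}$ be the first $j>i_r$ with $\beta_{i_r+1}\cdots\beta_j<\frac12$. The integer intervals $[i_r,i_{r+1})$ are called \emph{blocks}. If $l$ lies $m$ blocks after $k$, then \eqref{eq:adm} yields
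\begin{align}\label{eq:memory}
h_{l,k}\leq B^22^{1-m}\eta_k.
\end{align}

A \emph{test problem} is a convex function with $1$-Lipschitz continuous gradient and minimal value $0$, together with a starting point at distance at most $1$ from a minimizer. The \emph{mixture} of test problems $f_\omega$ under a probability measure $\pi$ is the function $x\mapsto\int f_\omega(x(\omega))d\pi(\omega)$ on the corresponding $L^2$ space. It is again a test problem, and \eqref{eq:HB} acts on each component separately. All our families are countable unions of families that depend continuously on finitely many real parameters, so no measurability issues arise.

The next two lemmas use one-sided Huber functions and Chebyshev polynomials, both familiar tools in lower bounds for step size schedules.

\begin{lem}\label{lem:wall}
There are a test problem $f_{\rm w}$ and $c>0$ such that, whenever $i<j$ and $S\geq\max(1,u_j)$,
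$$f_{\rm w}(x_j)\geq\frac{c}{\log^3(2S)}\max\left(\frac1S,\ \frac{(u_j-u_i)^3}{S^3\big(1+s(i+1,j)\big)}\right).$$
\end{lem}
\begin{proof}
It is enough to treat $S=2^m$. For $\lambda=2^{-n}$ with $0\leq n\leq m+4$, let $\varphi:\R\to\R$ have derivative $\min(1,1+\lambda x)$ and minimal value $0$. Start at $r\in[0,2S]$. Dividing lengths by $18S$ and values by $(18S)^2$ gives a test problem. Let $f_{\rm w}$ be the mixture in which $r$ and $n$ are uniform and $m$ has weight proportional to $(m+1)^{-2}$.

We argue before rescaling. Since $\varphi'\leq1$, we have $x_k\geq r-u_k$. For $r\geq3S/2$ this gives $\varphi(x_j)\geq S/2$, which proves the first bound.

Put $D:=u_j-u_i$ and $s:=s(i+1,j)$. If $D\leq32(1+s)$, the second bound follows from the first. Otherwise choose $\lambda$ with $4(1+s)\leq1/\lambda\leq8(1+s)$, and let $r\in[u_i,u_i+D/4]$. Then $x_k\geq0$ for $k\leq i$ and $x_k\geq-D$ for $k\leq j$. By \eqref{eq:rep},
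$$x_j\leq r-u_j+\lambda Ds\leq-D/2.$$
The minimizer is $-1/\lambda\geq-D/4$, so $\varphi(x_j)\geq\lambda D^2/32$. These values of $r$ have probability $D/(8S)$, and the claim follows.
\end{proof}

\begin{lem}\label{lem:quad}
Let $f_{\rm q}$ be the mixture of the functions $\frac\lambda2x^2$, with $x_0=1$ and $\lambda$ uniform in $[0,1]$. Suppose that $N\geq2$ and $f_{\rm q}(x_N)\leq C_0$. Then, for a constant $C=C(C_0)$:
\begin{enumerate}[(i)]
\item $u_N\leq CN^4$;
\item for $D\geq1$, any family of disjoint intervals $[i,j)\subseteq[1,N)$ with $s(i,j)\geq D$ has at most $C(N/\sqrt D+\log N)$ members.
\end{enumerate}
\end{lem}
\begin{proof}
Let $m:=\max_{[0,1]}|P_N|$. Markov's inequality gives $|P_N'|\leq2N^2m$ on $[0,1]$. Hence $|P_N|\geq m/2$ on an interval of length $1/(4N^2)$, so $m\leq CN^2$ and (i) follows.

For $\lambda>0$, \eqref{eq:rep} shows that $P_k(-\lambda)$ is nondecreasing in $k$ and that $P_j(-\lambda)\geq(1+\lambda s(i,j))P_i(-\lambda)$. A family as in (ii) with $n$ members therefore gives $2^n\leq P_N(-1/D)$. By the extremal growth property of Chebyshev polynomials, $P_N(-1/D)\leq m\exp(2N/\sqrt D)$.
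\end{proof}

\subsection{Instability of undamped momentum}

For a set $A$ of indices, we write $W(A):=\sum_{k\in A}\min(\eta_k^2,1)$ and call this number its weight.

\begin{prop}\label{prop:amp}
For every $\delta\in(0,1)$ and $N\geq1$ there is a test problem $f_{\delta,N}$ with the following property. If the parameters are $B$-admissible, $N\geq N_0(\delta,B)$, $u_N\leq N^5$, and some block $I$ satisfies $W(I\cap[1,N))\geq N^\delta$, then $f_{\delta,N}(x_N)\geq N^2$.
\end{prop}

\begin{proof}
Throughout, $N$ is large. For the finitely many $N$, depending on $\delta$, for which Step 1 does not produce test problems, we set $f_{\delta,N}:=0$.

\medskip\noindent\emph{Step 1: construction.} Nothing in this step depends on the parameters or on $B$. Set
$$\tau:=\frac\delta{20},\quad d:=\Big\lceil\frac5\tau\Big\rceil,\quad J:=\Big\lceil\frac{120}\tau\Big\rceil,\quad M:=4^J,\quad\alpha:=\frac{\delta}{3(19+125d)},\quad\rho:=\frac12(10M)^{-1/\alpha},$$
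$$\mu:=N^{-15},\qquad\varepsilon_n:=N^{-35+n\tau},\qquad\ell_0:=N^{-19},\qquad\ell_{n+1}:=N^{2\tau}\varepsilon_n.$$
Let $\Lambda$ be the set of multiples of $\ell_0$ in $[1-2N^{-10},1]$. Fix a smooth function $\chi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$.

Each of our functions has two real variables $w,q$ and an output variable $y$. The starting point is $w=1$, with all other variables equal to zero. Each function contains the term
$$\Psi(y,q):=\tfrac18\dist^2\big((y,q),\mathcal C\big)+N^{-5}\big(\sqrt{1+q^2}-1\big),\qquad\mathcal C:=\{(y,q):N^{-60}\|y\|\leq q\}.$$
Its purpose is to keep a record in $q$ of large values of $y$.

The \emph{first family} is indexed by $\lambda\in[\frac14,\frac12]$ and $w^*\in\Lambda$. It consists of the functions on $\R^3$
$$\frac\mu2w^2+\frac\lambda2y^2+\varepsilon_0\ell_0\,\chi\Big(\frac{w-w^*}{\ell_0}\Big)\sin\frac y{\ell_0}+\Psi(y,q).$$

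The \emph{second family} is indexed by $(\lambda_1,\dots,\lambda_d)\in[\frac14,\frac12]^d$, a system of windows, and thresholds. A system of \emph{windows} consists of $M$ adjacent closed intervals $K_1,\dots,K_M$, ordered from right to left. Their endpoints lie in $\Lambda$ and in one progression $\{w^*-i2^m\ell_0:0\leq i\leq2/\rho\}$, where $w^*\in\Lambda$ and $m\geq0$ is an integer. There are $\mathcal O(N^9\log N)$ such systems.

Consider a ternary tree with its root at level $J$ and its leaves at level $0$. The three children of a node are called its \emph{clock}, its \emph{on-switch} and its \emph{off-switch}. Each node of level $n$ is assigned a \emph{run} of $4^n$ adjacent windows. The root receives all windows. The clock, on-switch and off-switch of a node receive the first, second and fourth quarter of its run, respectively.

Each node carries a variable $y=(y_1,\dots,y_d)\in\mathcal G^d$, where $\mathcal G$ is a separable infinite-dimensional Hilbert space. The variable of the root is the output. Each node also has an input $\xi$, a clock value $c$, and a gate $\theta(\xi)\in[0,1]$:
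\begin{itemize}
\item For a leaf, $\xi=c=w$. The gate is a smooth cutoff at scale $\ell_0$. It vanishes outside the interior of the window of the leaf and equals $1$ at distance at least $\ell_0$ from the complement of that window.
\item For a node of level $n\geq1$, the input $\xi=(c,y^{\rm on},y^{\rm off})$ consists of the variables of its three children, and
$$\theta(\xi):=\Big(1-\chi\Big(\frac{\|y^{\rm on}\|}{\ell_n}\Big)\Big)\,\chi\Big(\frac{\|y^{\rm off}\|}{\ell_n}\Big)\prod_{\nu=1}^d\chi\Big(\frac{\|c_\nu\|}{X_\nu}\Big).$$
The \emph{thresholds} $X_\nu$ of the node have the form $2^m\ell_n$ with integers $0\leq m\leq\log^2N$.
\end{itemize}
Let $\phi$ be the Gaussian feature map \eqref{eq:gauss}. For a node of level $n$ put
$$F(\xi):=\theta(\xi)\big(\phi(c/\ell_n),\dots,\phi(c/\ell_n)\big)\in\mathcal G^d.$$
Lemma \ref{lem:coupling}, applied with $\varepsilon_n$ and $\ell_n$, provides a set $Z$ and a function $\Pi(\xi,y)$ that agrees with $\varepsilon_n\langle F(\xi),y\rangle$ to first order on $Z$. The member of the second family is
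$$\frac\mu2w^2+\sum_{\rm nodes}\Big(\sum_{\nu=1}^d\frac{\lambda_\nu}2\|y_\nu\|^2+\Pi(\xi,y)\Big)+\Psi(y^{\rm root},q).$$

In both families, the couplings that involve $w$ have gradients with Lipschitz constant $\mathcal O(N^{-16})=o(\mu)$. For the remaining couplings this constant is $\mathcal O(N^{-\tau})$. Thus the sum of the terms other than $\Psi$ is convex. It vanishes at the origin together with its gradient, so it is nonnegative. It follows that all these functions are test problems.

Each family has at most $N^{10}$ discrete indices. We mix each family uniformly in all its indices, and let $f_{\delta,N}$ be the mixture of the two results with equal weights.

From now on assume the hypotheses of the proposition and, for a contradiction, that $f_{\delta,N}(x_N)<N^2$. Call $\lambda$, respectively $(\lambda_1,\dots,\lambda_d)$, \emph{good} if for all discrete indices the function value at time $N$ is at most $N^{13}$. In either family this has probability at least $1-2/N$.

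\medskip\noindent\emph{Step 2: basic estimates.} Call $k$ \emph{heavy} if $\eta_k\geq N^{-3}$. Let $\bar A$ be the set of heavy indices in $I\cap[1,N)$ other than the first, and let $\bar I:=[\min\bar A,\max\bar A]$. Then $W(\bar A)\geq N^\delta-2$. For $k\in I$ put
$$b_k:=\prod_{\min I<l\leq k}\beta_l\in[\tfrac12,B],\qquad a_k:=\eta_k/b_k.$$
From the first heavy index on, $u_{k+1}-u_k\geq N^{-3}/(2B)$ for $k\in I$. By \eqref{eq:slow}, the numbers $w_j:=P_j(\mu)$, $j\leq N$, lie in $[1-N^{-10},1]$ and satisfy
\begin{align}\label{eq:wsep}
w_i-w_j\geq N^{-18}/(3B)\qquad\text{if }i<j\leq N\text{ and at least one of }i,j\text{ is in }\bar I.
\end{align}

For given $\lambda$, let $z_k\in\R^2$ solve
\begin{align}\label{eq:string}
\frac{z_{k+1}-z_k}{b_k}-\frac{z_k-z_{k-1}}{b_{k-1}}=-\lambda a_kz_k
\end{align}
on $\bar I$. Write $\wedge$ for the determinant of two vectors. The quotient $(z_k\wedge z_{k+1})/b_k$ is constant, and we normalize it to $1$. Suppose that a variable $y$ is at rest at $0$ before $\bar I$ and that its partial gradient at time $k$ is $\lambda y_k+g_k$. Then
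\begin{align}\label{eq:response}
y_j=-\sum_{k\in\bar I,\,k<j}a_k(z_k\wedge z_j)\,g_k\qquad\forall j\in\bar I.
\end{align}

The gradient of the first term of $\Psi$ has the form $(ty,-\pi)$, with $t\in[0,\frac14]$. It lies in the polar cone of $\mathcal C$, so $\|ty\|\leq N^{-60}\pi$. Its norm is a quarter of the distance to $\mathcal C$, so $8\pi\geq N^{-60}\|y\|-q$. By \eqref{eq:rep} and $u_N\leq N^5$,
$$\Big|q_j-\sum_{k<j}R_{j,k}\pi_k\Big|\leq1\qquad\forall j\leq N.$$
If the function value at time $N$ is at most $N^{13}$, then $|q_N|\leq N^{18}+1$. The sum above is nondecreasing in $j$, so $\eta_k\pi_k\leq2N^{18}$ and $q_k\leq2N^{18}$ for all $k<N$. The output therefore satisfies
\begin{align}\label{eq:ratchet}
a_k\|t_ky_k\|\leq4N^{-42}\quad\forall k\in\bar I,\qquad\qquad\|y_k\|\leq N^{82}\quad\forall k\in\bar A.
\end{align}

\medskip\noindent\emph{Step 3: linear growth is polynomial.} Let $\lambda$ be good for the first family. Let $k<j$ in $\bar A$ maximize $|z_k\wedge z_j|$, and denote the maximum by $\Omega$.

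Between two consecutive heavy indices we have $\sum a_l\leq2N^{-2}$ and $\sum b_l\leq BN$. There, a scalar solution of \eqref{eq:string} differs from the solution with $\lambda=0$ and the same boundary values by at most $B/N$ times its maximal modulus. It is thus bounded by twice the larger modulus of its boundary values. Applying this in both arguments, we obtain $|z_l\wedge z_{l'}|\leq4\Omega$ on $\bar I$.

Choose $w^*\in\Lambda$ within $\ell_0$ of $w_k$. By \eqref{eq:wsep}, the coupling acts only at time $k$. Since $y_k=0$, it adds $\varepsilon_0$ to the partial gradient in $y$ and does not affect $w$. Now \eqref{eq:response} and \eqref{eq:ratchet} give
$$N^{82}\geq|y_j|\geq\big(N^{-38}/B-16N^{-41}\big)\Omega.$$
Hence $|z_l\wedge z_{l'}|\leq N^{122}$ for all $l,l'\in\bar I$.

\medskip\noindent\emph{Step 4: choice of the frequencies and windows.} Write $z^\nu$ for the solution associated with $\lambda_\nu$. By Step 3, Lemma \ref{lem:boole} and a union bound, there is a good $(\lambda_1,\dots,\lambda_d)$ with the following two properties:
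\begin{enumerate}[(a)]
\item $N^{-3}\leq|z_i^\nu\wedge z_j^\nu|\leq N^{122}$ for all $\nu$ and all $i\neq j$ in $\bar I$;
\item for any two pairs $i\neq j$ and $i'\neq j'$ in $\bar I$, there is a $\nu$ for which both $|z_i^\nu\wedge z_j^\nu|$ and $|z_{i'}^\nu\wedge z_{j'}^\nu|$ are at least $N^{-\tau}$.
\end{enumerate}
Indeed, (a) fails with probability $\mathcal O(1/N)$, and (b) fails with probability $\mathcal O(N^{4-\tau d})$.

For $A\subseteq\bar A$ with at least two elements, let
$$\omega_0(A):=\max_{i,j\in A}|w_i-w_j|,\qquad\omega_\nu(A):=\max_{i,j\in A}|z_i^\nu\wedge z_j^\nu|\quad(1\leq\nu\leq d).$$
Fix a set $A$ that maximizes $W(A)\prod_{\nu=0}^d\omega_\nu(A)^{-\alpha}$. The product $\prod_\nu\omega_\nu$ always lies between $N^{-19-3d}$ and $N^{122d}$. Comparison with $\bar A$ gives
$$\Gamma:=W(A)\geq N^{-\delta/3}W(\bar A)\geq N^{10\tau}.$$
By maximality, and because single indices have weight at most $1$,
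\begin{align}\label{eq:spread}
A'\subseteq A\ \text{ and }\ \omega_\nu(A')\leq2\rho\,\omega_\nu(A)\text{ for some }\nu\in\{0,\dots,d\}\quad\Longrightarrow\quad W(A')\leq\frac\Gamma{10M}.
\end{align}

Cut $[w_{\max A},w_{\min A}]$ into cells of length $2^m\ell_0\in[\rho\omega_0(A)/2,\rho\omega_0(A)]$, starting at its rightmost point in $\Lambda$. By \eqref{eq:spread}, each cell and each of the two leftover ends carries weight at most $\Gamma/(10M)$ from $A$. Group adjacent cells until their weight reaches $\Gamma/(2M)$. This produces a system of windows $K_1,\dots,K_M$. Let $A_m$ be the set of those $k\in A$ for which $w_k$ has distance at least $\ell_0$ from the complement of $K_m$. By \eqref{eq:wsep}, this discards at most two indices per window, so $W(A_m)\geq\Gamma/(3M)$.

For $e\in\R^2$ put $|e|_\nu:=\max_{i\in A}|z_i^\nu\wedge e|$. By (a), this is a norm. We claim that
\begin{align}\label{eq:lev}
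\sum_{k\in A_m}a_k^2(z_k^\nu\wedge e)^2\geq2N^{8\tau}|e|_\nu^2\qquad\text{for all }m,\nu,e.
\end{align}
Let $e\neq0$, let $i\in A$ attain $|e|_\nu$, and put $A':=\{k\in A:|z^\nu_k\wedge e|\leq\rho|e|_\nu\}$. The identity
$$(z_k\wedge z_l)(z_i\wedge e)+(z_l\wedge z_i)(z_k\wedge e)+(z_i\wedge z_k)(z_l\wedge e)=0$$
shows that $\omega_\nu(A')\leq2\rho\,\omega_\nu(A)$. Hence $W(A_m\setminus A')\geq\Gamma/(5M)$ by \eqref{eq:spread}. The left side of \eqref{eq:lev} is therefore at least $\rho^2\Gamma|e|_\nu^2/(5MB^2)$, which proves the claim.

\medskip\noindent\emph{Step 5: amplification in an idealized iteration.} From now on we only consider times up to $\max A$. In the \emph{idealized iteration}, $w$ equals $w_k$, and the variable of a node of level $n$ follows \eqref{eq:HB} with partial gradient $(\lambda_\nu y_\nu)_\nu+\varepsilon_nF(\xi)$. In other words, we omit $\Psi$ and the action of each coupling on its input.

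We choose the thresholds by induction on the level so that every node, of level $n$ say, has the following properties:
\begin{enumerate}[(A)]
\item $\theta(\xi_k)=0$ unless $w_k$ is interior to the run of the node, and $\theta(\xi_k)=1$ on one of the sets $A_m$;
\item if the gate is nonzero at some input whose components are each within $\varepsilon_0$ of those of $\xi_k$, then $k\in\bar I$ and $\|c_j-c_k\|\geq N^\tau\ell_n/6$ for all $j>k$;
\item once $w_j$ has reached the end of the run, $y_{\nu,j}=\Phi_\nu z_j^\nu$, where the linear maps $\Phi_\nu:\R^2\to\mathcal G$ satisfy $\|\Phi_\nu e\|\geq N^{4\tau}\varepsilon_n|e|_\nu$. In particular, $\|y_j\|\geq N^{3\tau}\varepsilon_n$ by (b).
\end{enumerate}
Property (C) follows from (A) and (B). Indeed, \eqref{eq:response} gives
$$\Phi_\nu e=-\varepsilon_n\sum_ka_k\theta(\xi_k)(z_k^\nu\wedge e)\,\phi(c_k/\ell_n).$$
By (B) and \eqref{eq:gauss}, the Gram matrix of the vectors $\phi(c_k/\ell_n)$ with $\theta(\xi_k)\neq0$ is at least half the identity. It remains to apply \eqref{eq:lev}.

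For leaves, (A) holds by construction and (B) follows from \eqref{eq:wsep}. Consider a node of level $n+1$, and let $\Phi_\nu$ be the maps of its clock. Let $\mathfrak a_\nu>0$ be the factor by which $\Phi_\nu$ multiplies areas, and put
$$X_\nu^0:=\frac{\mathfrak a_\nu}{N^{4\tau}\varepsilon_n}.$$
For $i\in A$, choose $e\neq0$ with $\Phi_\nu e\perp\Phi_\nu z_i^\nu$. Then $\|\Phi_\nu z_i^\nu\|\,\|\Phi_\nu e\|=\mathfrak a_\nu|z_i^\nu\wedge e|$, so (C) gives
\begin{align}\label{eq:open}
\|\Phi_\nu z_i^\nu\|\leq X_\nu^0\qquad\forall i\in A.
\end{align}
Let $X_\nu$ be the smallest number $2^m\ell_{n+1}\geq X_\nu^0$ with $m\geq0$. By (a) and $a_k\leq2N^5$, we have $m=\mathcal O(\log N)$, so this threshold is permitted.

To verify (A), note that the gate is zero until the on-switch has moved. This requires $w$ to have entered the second quarter of the run, and by then the clock satisfies $c_{\nu,k}=\Phi_\nu z_k^\nu$. From the end of the fourth quarter on, the off-switch has norm at least $N^{3\tau}\varepsilon_n\geq2\ell_{n+1}$, so the gate is zero again. Now let $k\in A_m$, where $K_m$ lies in the third quarter. The on-switch has norm at least $2\ell_{n+1}$, the off-switch is zero, and \eqref{eq:open} holds. Hence the gate equals $1$.

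In the situation of (B), the on-switch is nonzero at time $k$, and $\|c_{\nu,k}\|\leq3X_\nu$ for all $\nu$. By (b), there is a $\nu$ with $|z_k^\nu\wedge z_j^\nu|\geq N^{-\tau}$ and $\omega_\nu(A)\geq N^{-\tau}$. The second inequality, (C) and \eqref{eq:open} imply $X_\nu^0\geq N^{3\tau}\varepsilon_n\geq\ell_{n+1}$, so $X_\nu\leq2X_\nu^0$. The parallelogram spanned by $c_{\nu,k}$ and $c_{\nu,j}-c_{\nu,k}$ has area $\mathfrak a_\nu|z_k^\nu\wedge z_j^\nu|$. Therefore
$$\|c_j-c_k\|\geq\frac{\mathfrak a_\nu|z_k^\nu\wedge z_j^\nu|}{\|c_{\nu,k}\|}\geq\frac{N^{3\tau}\varepsilon_n}6=\frac{N^\tau\ell_{n+1}}6.$$
This completes the induction. At time $\max A$, the idealized output has norm at least $\varepsilon_J\geq N^{85}$.

\medskip\noindent\emph{Step 6: the true iteration.} Call a quantity \emph{polynomial} if it is at most $N^C$, and \emph{negligible} if it is at most $N^C\exp(-N^\tau)$. Here $C$ may depend on $\delta$, $B$ and the level, but not on the time.

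We prove by induction on $j$ that, up to time $j$, the variable $w$ and the variables of all non-root nodes are within $\varepsilon_0$ of their idealized values, and that before time $j$ each coupling is evaluated in its set $Z$. Assume this for some $j$. All node variables vanish before $\bar I$, and on $\bar I$ the coefficients in \eqref{eq:response} are polynomial by (a). By (B), if the true gate of a node of level $n$ is nonzero at time $l$, then its true clock values satisfy
\begin{align}\label{eq:truesep}
\|c_k-c_l\|\geq N^\tau\ell_n/7\qquad\text{for }l<k\leq j.
\end{align}

We first go down the tree. We claim that, for $k\leq j$, each component of a node variable $y_k$ is, up to a negligible vector, a linear combination with polynomial coefficients of those $\phi(c_l/\ell_n)$, $l<k$, at which the gate was nonzero.

At the root, the force from $\Psi$ is a scalar multiple of $y$, so each component lies exactly in the span of these vectors. They are almost orthonormal by \eqref{eq:truesep}. Since $\|y_k\|$ is polynomial by \eqref{eq:response} and \eqref{eq:ratchet}, the claim holds at the root.

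Suppose that the claim holds at some node. By \eqref{eq:truesep} and \eqref{eq:gauss}, the function $\langle F(\cdot),y_k\rangle$ and its first two derivatives are negligible on the ball of radius $\ell_n$ around $\xi_k$. Thus $(\xi_k,y_k)\in Z$ for all $k\leq j$, and the force of this coupling on its input is negligible. By \eqref{eq:response}, the claim holds for the children.

We now go up the tree. The couplings exert negligible forces on $w$. Since $\mu u_N\leq\frac12$, formula \eqref{eq:rep} shows that the error in $w$ is negligible up to time $j+1$. The maps $F$ have polynomial Lipschitz constants. Hence \eqref{eq:response} gives the same conclusion for the non-root nodes, one level at a time. None of the exponents depends on $j$, so the induction is complete.

At the root there is in addition the response to $\Psi$, whose norm is at most $N\cdot4N^{-42}\cdot N^{122}\leq N^{82}$. At time $\max A$ the true output therefore has norm at least $N^{85}-2N^{82}$. This contradicts \eqref{eq:ratchet}.
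\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

Let $f$ be the mixture of $f_{\rm w}$, $f_{\rm q}$ and all $f_{1/m,N}$, $m\geq2$, $N\geq1$, with weights proportional to $1$, $1$ and $m^{-2}N^{-2}$, respectively. Then $\inf f=0$. Below, $\delta=1/m$ is small.

(i) Here $u_N\leq B^2N^{5/2}$, so Lemma \ref{lem:wall} covers any bounded range of $N$. Let $N$ be large. If some block has weight at least $N^\delta$ in $[1,N)$, then $f(x_N)\geq c(\delta)$ by Proposition \ref{prop:amp}. Otherwise we treat the steps with $\eta_k\leq1$ and $\eta_k>1$ separately and find, for every block $I$,
$$\sum_{k\in I,\,k<N}\eta_k\leq N^{(1+\delta)/2}+BN^{1/2+\delta}.$$
By \eqref{eq:memory}, $u_N\leq CN^{3/2+\delta}$. For $\delta<\varepsilon$, the first bound of Lemma \ref{lem:wall} proves (i).

(ii) Suppose that $f(x_k)=\mathcal O(k^{-p})$ for some $p\in(\frac32,2]$. For large $N$, Lemmas \ref{lem:wall} and \ref{lem:quad} give $N^{p-\delta}\leq u_N\leq N^5$. By Proposition \ref{prop:amp}, every block has weight less than $N^\delta$ in $[1,N)$. Since $u_N/N\to+\infty$, there are arbitrarily large powers of two $N$ with $S:=u_N\geq2u_{N/2}$. We fix one. The symbol $\lesssim$ will hide factors $N^{C\delta}$, where $C$ is an absolute constant.

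The blocks divide $[N/2,N)$ into \emph{pieces} $[i,j)$. Denote their increments $u_j-u_i$ by $D_r$, so that $\sum_rD_r\geq S/2$. Cut each piece just before every index with $\eta_k>1$. This gives at most $N^\delta+1$ segments per piece. A segment $[i,j)$ of length $n$ satisfies
$$s(i+1,j)\leq Bn\sum_{i<k<j}\eta_k\lesssim n^{3/2}.$$
The second bound of Lemma \ref{lem:wall} then yields
\begin{align}\label{eq:segment}
(u_j-u_i)^2\lesssim S^2N^{-2p/3}\,n,\qquad\text{and therefore}\qquad\sum_rD_r^2\lesssim S^2N^{1-2p/3}.
\end{align}

Next, extend each piece $[i,j)$ to the left to an interval $[i',j)$ that contains the $m_0:=\lceil8\log_2N\rceil$ preceding blocks, or all preceding blocks if there are fewer. By \eqref{eq:memory} and $\eta_k\leq N^5$, we have $s(i',j)\geq D_r-1$. The extended intervals split into $m_0+1$ families of disjoint intervals. By Lemma \ref{lem:quad}, for $D\geq2$,
$$\#\{r:D_r\geq D\}\leq C\big(N/\sqrt D+1\big)\log^2N.$$
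Put $D_*:=N^{-\delta}\min(S,S^2/N^2)$. Summing over dyadic values of $D$, we obtain
$$\sum_{D_r\leq D_*}D_r\leq2N+C\big(N\sqrt{D_*}+D_*\big)\log^2N\leq S/4.$$
Thus $\sum_rD_r^2\geq D_*S/4$. Together with \eqref{eq:segment}, this gives
$$N^{p-2}\lesssim D_*/S\lesssim N^{1-2p/3}.$$
Letting $N\to+\infty$ and then $\delta\to0$, we conclude that $p\leq9/5$.

(iii) Now every piece is a single step, so \eqref{eq:segment} gives $D_r\lesssim SN^{-p/3}$ for all $r$. Some $D_r$ exceeds $D_*$. Hence $N^{p-2}\lesssim N^{-p/3}$, and $p\leq3/2$. \qed

\begin{rmk}{\rm
The theorem does not cover negative parameters or unbounded momentum products. For step sizes beyond the order $\sqrt k$, it gives a bound only along a subsequence, and we do not know whether $9/5$ can be lowered to $3/2$.}
\end{rmk}

\subsection{A stochastic Heavy Ball algorithm with the optimal exponent}

We now discretize the Heavy Ball system on a random time grid. Let $\xi_0,\xi_1,\dots$ be uniform on $[\frac12,\frac32]$, each independent of everything drawn before it. Put $n_k:=k+n_0$ and $\gamma_k:=c/\sqrt{n_k}$. Starting from $x_0$ and $v_0=0$, consider
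\begin{align}\tag{RHB}\label{eq:RHB}
\begin{cases}
x_{k+1}=x_k+\xi_kv_k\\
v_{k+1}=\Big(1-\frac5{n_k+1}\Big)\Big(v_k-\gamma_k\xi_k\big(\nabla f(x_{k+1})+\zeta_{k+1}\big)\Big).
\end{cases}
\end{align}
Given the past, including $\xi_k$, the error $\zeta_{k+1}$ has mean zero and second moment at most $\sigma_{k+1}^2$. Eliminating $v_k$ gives \eqref{eq:HB} with noisy gradients and
$$\beta_k=\Big(1-\frac5{n_k}\Big)\frac{\xi_k}{\xi_{k-1}},\qquad\eta_k=\Big(1-\frac5{n_k}\Big)\gamma_{k-1}\xi_{k-1}\xi_k.$$
For $c\leq1$ and $n_0\geq5$, these parameters are $3$-admissible and $\eta_k\leq3$.

The use of random time grids and the exponent $3/2$ for exact gradients are due to \cite{HZ}. The next theorem places this exponent inside the class of Theorem \ref{thm:lower}(i), and adds noise and convergence of the iterates. In the time $s\approx k^{3/4}$, its noise condition corresponds to the square integrability of $s\mapsto s\sigma(s)$ required in \cite{BS} for vanishing damping.

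\begin{thm}\label{thm:upper}
There are absolute constants $c>0$ and $n_0$ such that, for every problem \eqref{eq:opt} and all errors with $\Sigma:=\sum_kk\sigma_k^2<+\infty$, the sequence \eqref{eq:RHB} has the following properties:
\begin{enumerate}[(i)]
\item $f(x_k)-\inf f=o(k^{-3/2})$ and $\|x_{k+1}-x_k\|=o(1/k)$ as $k\to+\infty$ a.s.;
\item $\E\big(f(x_k)-\inf f\big)\leq C\big(\dist^2(x_0,\argmin f)+\Sigma\big)k^{-3/2}$, where $C$ is an absolute constant;
\item $x_k$ converges weakly to a minimizer of $f$ a.s.
\end{enumerate}
\end{thm}
\begin{proof}
Assume $\inf f=0$. For $\gamma\in(0,1]$, let $E:=\gamma f(x)+\frac12\|v\|^2$. We first construct a modified energy for the undamped step
$$x'=x+\xi v,\qquad v'=v-\gamma\xi\nabla f(x').$$
Put $\varphi(s):=f(x+sv)$, $g(s):=\nabla f(x+sv)$ and $G(s):=\|g(s)\|^2$. Since $\|\nabla f\|^2\leq2f$, we have $\|g(s)\|\leq C(1+s)\sqrt{E/\gamma}$ for $s\geq0$.

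Integration by parts gives $\E[\xi\psi'(\xi)]=\frac32\psi(\frac32)-\frac12\psi(\frac12)-\E\psi(\xi)$. By Lemma \ref{lem:renewal}, there is a signed measure $m_1$ with an exponential moment such that
$$\E\int\big(\psi(\xi+s)-\psi(s)\big)\,m_1(ds)=\E[\xi\psi'(\xi)]$$
for all $C^1$ functions $\psi$ of polynomial growth. The choices $\psi(s)=s$ and $\psi(s)=s^2$ show that $m_1$ has mass $1$ and first moment $\frac12\E\xi^2$. Consequently, the signed measure $\kappa$ defined by
$$\int\psi\,d\kappa:=\frac12\E\Big[\xi^2\psi(\xi)-\xi\int s\big(\psi(\xi)+\psi(\xi+s)\big)\,m_1(ds)\Big]$$
has mass zero. Lemma \ref{lem:renewal} provides $m_2$ with $\E\int(\psi(\xi+s)-\psi(s))\,m_2(ds)=-\int\psi\,d\kappa$. Define
$$H_\gamma(x,v):=\frac12\|v\|^2+\gamma\int\varphi\,dm_1+\gamma^2\int G\,dm_2.$$
Up to errors of size $\mathcal O((1+s)^3\gamma^2E)$, Lipschitz continuity of the gradient and polarization give
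\begin{align*}
\tfrac12\|v'\|^2&=\tfrac12\|v\|^2-\gamma\xi\varphi'(\xi)+\tfrac12\gamma^2\xi^2G(\xi),\\
\gamma f(x'+sv')&=\gamma\varphi(\xi+s)-\tfrac12\gamma^2\xi s\big(G(\xi)+G(\xi+s)\big),\\
\gamma^2\|\nabla f(x'+sv')\|^2&=\gamma^2G(\xi+s).
\end{align*}
By the choice of $m_1$ and $m_2$, it follows that
\begin{align}\label{eq:conserve}
\E H_\gamma(x',v')=H_\gamma(x,v)+\mathcal O(\gamma^2E).
\end{align}

The bound on $g(s)$ also shows that $K:=H_\gamma-E$ satisfies
$$|K|+\gamma|\partial_\gamma K|\leq C\sqrt\gamma E,\qquad|K(x,v+w)-K(x,v)|\leq C\sqrt\gamma\big(\sqrt E+\|w\|\big)\|w\|.$$
Moreover, for a centered random vector $w$,
$$\E H_\gamma(x,v+w)\leq H_\gamma(x,v)+C\gamma^3E+C\,\E\|w\|^2.$$
Indeed, the first two terms of $H_\gamma$ have Lipschitz continuous gradients in $v$, and the third changes by at most $C\gamma^2(\sqrt{E/\gamma}+\|w\|)\|w\|$. Finally, the undamped step changes each of $\gamma f(x)$ and $\|v\|^2$ by $\mathcal O(\sqrt\gamma E)$.

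Let $E_k$ and $H_k$ be these energies at $(\gamma_k,x_k,v_k)$. Write $n=n_k$, and let $\E_k$ be the conditional expectation before $\xi_k$ is drawn. We combine \eqref{eq:conserve} with the friction $5/(n+1)$, the relation $\gamma_{k+1}=\gamma_k(1-\frac1{2n}+\mathcal O(n^{-2}))$, and the noise estimate. This gives
$$\E_k\big[(n+1)^2H_{k+1}\big]-n^2H_k\leq n\big(\tfrac32\gamma_kf(x_k)-4\|v_k\|^2\big)+C(c^2+n^{-1/4})nE_k+Cn\sigma_{k+1}^2.$$
For $x^*\in\argmin f$, let $p_k:=n_k\langle x_k-x^*,v_k\rangle+2\|x_k-x^*\|^2$. Since $(n+1)(1-\frac5{n+1})=n-4$, the terms in $\langle x_k-x^*,v_k\rangle$ cancel in $\E_kp_{k+1}-p_k$. By convexity, $\langle x_{k+1}-x^*,\nabla f(x_{k+1})\rangle\geq f(x_{k+1})$. Hence
$$\E_kp_{k+1}-p_k\leq n\big(\|v_k\|^2-\gamma_kf(x_k)\big)+Cn^{3/4}E_k.$$

As in \cite{BS}, we use two energies, $\mathcal E_k^a:=n_k^2H_k+ap_k$ for $a\in\{2,3\}$. For small $c$ and large $n_0$, both are bounded above and below by positive multiples of $n_k^2E_k+\|x_k-x^*\|^2$, and
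$$\E_k\mathcal E_{k+1}^a\leq\mathcal E_k^a-\tfrac14n_kE_k+Cn_k\sigma_{k+1}^2.$$
Taking expectations proves (ii).

By the Robbins--Siegmund theorem \cite{RS}, almost surely both energies converge and $\sum_kn_kE_k<+\infty$. Thus $p_k$ and $n_k^2H_k$ converge. So does $n_k^2E_k$, and its limit must be $0$. This proves (i).

It follows that $\|x_k-x^*\|$ converges almost surely. This holds simultaneously for all $x^*$ in a countable dense subset of $\argmin f$, and hence for all minimizers. By (i), every weak cluster point is a minimizer. Opial's Lemma \cite{Opial} gives (iii).
\end{proof}

\section{The case of a monotone equation}

Let $V:\Hs\to\Hs$ be monotone and Lipschitz continuous, and consider \eqref{eq:HB} with $V$ in place of $\nabla f$. The Fast OGDA algorithm \cite{BCN}, which contains a correction term, has the residual rate $o(1/k)$. Without such a term, linear operators already obstruct acceleration.

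\begin{prop}
On $\R^2$, the following statements hold for all $\beta_k,\eta_k\geq0$:
\begin{enumerate}[(i)]
\item if $V$ is the rotation by $\pi/2$, then $\|V(x_k)\|\geq\|V(x_0)\|$ for every $k$;
\item for every $N\geq1$ there is an invertible linear $1$-cocoercive operator $V$, independent of the parameters, such that $\|V(x_N)\|\geq\|x_0\|/\sqrt{eN}$.
\end{enumerate}
\end{prop}
\begin{proof}
By continuity, we may assume that all parameters are positive. Put $b_k:=\beta_1\cdots\beta_k$ and $a_k:=\eta_k/b_k$. If $P_N(\lambda)=0$ for some $\lambda\in\mathbb C$, summation by parts in \eqref{eq:string} gives
$$\lambda\sum_{k=1}^{N-1}a_k|P_k(\lambda)|^2=\sum_{k=1}^{N-1}\frac{|P_{k+1}(\lambda)-P_k(\lambda)|^2}{b_k}.$$
So $\lambda$ is real, and $P_N(\lambda)=\prod_{l<N}(1-t_l\lambda)$ with real numbers $t_l$. Identify $\R^2$ with $\mathbb C$. Statement (i) follows from $|P_N(\mathrm i)|\geq1$.

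For (ii), let $V$ be multiplication by $\lambda=(1-e^{2\mathrm i\vartheta})/2$, where $\sin\vartheta=N^{-1/2}$ and $0<\vartheta\leq\pi/2$. Each factor $1-t_l\lambda$ lies on the line through $1$ and $e^{2\mathrm i\vartheta}$, so its modulus is at least $\cos\vartheta$. Therefore $|\lambda P_N(\lambda)|\geq N^{-1/2}(1-1/N)^{(N-1)/2}\geq(eN)^{-1/2}$.
\end{proof}

\appendix
\section{Appendix}

The first lemma is a weak-type estimate for a Green's function, of a kind familiar from the theory of random Schr\"odinger operators. It rests on Boole's identity (see \cite{Loomis}): for $c_m\geq0$, $\mu_m\in\R$ and $t>0$, the set $\{x\in\R:|\sum_mc_m/(x-\mu_m)|>t\}$ has measure $2\sum_mc_m/t$.

\begin{lem}\label{lem:boole}
Let $b_k\in[\frac12,B]$, and let $z$ solve \eqref{eq:string} with $z_k\wedge z_{k+1}=b_k$. For $i<j$ and $t>0$, the set of $\lambda\in[\frac14,\frac12]$ with $|z_i\wedge z_j|\leq t$ has measure at most $C(B)\,t$.
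\end{lem}
\begin{proof}
The case $j=i+1$ is trivial. Otherwise, let $L$ be the matrix of the quadratic form $\sum_{l=i}^{j-1}(y_{l+1}-y_l)^2/b_l$ under the conditions $y_i=y_j=0$, and let $D:={\rm diag}(a_{i+1},\dots,a_{j-1})$. The vector $y=(z_i\wedge z_l)_{i<l<j}$ satisfies $y_{i+1}=b_i$ and $(L-\lambda D)y=(z_i\wedge z_j)e_{j-1}/b_{j-1}$. For all but finitely many $\lambda$, diagonalization of $L^{-1/2}DL^{-1/2}$ therefore gives
$$\frac{b_ib_{j-1}}{z_i\wedge z_j}=\langle e_{i+1},(L-\lambda D)^{-1}e_{j-1}\rangle=\sum_m\frac{c_m}{1-\lambda\mu_m}.$$
The quadratic form dominates both $y_{i+1}^2/B$ and $y_{j-1}^2/B$. Hence $\sum_m|c_m|\leq\|L^{-1/2}e_{i+1}\|\,\|L^{-1/2}e_{j-1}\|\leq B$. Now apply Boole's identity in the variable $1/\lambda\in[2,4]$, separately to the positive and the negative coefficients.
\end{proof}

On a separable real Hilbert space, the Gaussian feature map $\phi(x):=e^{-\|x\|^2/2}\bigoplus_{n\geq0}x^{\otimes n}/\sqrt{n!}$ takes values in a separable Hilbert space, which we identify with $\mathcal G$. It is smooth, its first two derivatives are bounded, and
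\begin{align}\label{eq:gauss}
\langle\phi(x),\phi(x')\rangle=\exp\big(-\tfrac12\|x-x'\|^2\big).
\end{align}

We also use Whitney's extension theorem in Hilbert spaces, due to Wells \cite{Wells} (see also \cite{LeGruyer}). Suppose that a function $p$ and a vector field $G$ on a subset $Z$ satisfy
$$\|G(a)-G(b)\|\leq K\|a-b\|,\qquad|p(a)-p(b)-\langle G(b),a-b\rangle|\leq K\|a-b\|^2\qquad\forall a,b\in Z.$$
Then $p$ extends to the whole space with a $CK$-Lipschitz continuous gradient that equals $G$ on $Z$. The constant $C$ is absolute.

\begin{lem}\label{lem:coupling}
Let $\varepsilon,\ell>0$, and let $F$ be a $C^2$ map between Hilbert spaces with $\|F\|\leq C_0$ and $\|DF\|\leq C_0/\ell$. Put $g_y:=\langle F(\cdot),y\rangle$ and
$$Z:=\big\{(\xi,y):\|D^ig_y(\xi')\|\leq\ell^{1-i}\text{ for }i=0,1,2\text{ and all }\xi'\text{ with }\|\xi'-\xi\|\leq\ell\big\}.$$
Then there is a function $\Pi$ with $C(C_0)\varepsilon/\ell$-Lipschitz continuous gradient whose value and gradient on $Z$ are those of $p(\xi,y):=\varepsilon g_y(\xi)$.
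\end{lem}
\begin{proof}
We verify the two conditions of the extension theorem for $(\xi,y),(\xi',y')\in Z$. If $\|\xi-\xi'\|\leq\ell$, then the Hessian of $p$ is bounded by $C\varepsilon/\ell$ on the segment joining these points, because $g_y$ is linear in $y$. Taylor's formula gives both conditions. If $\|\xi-\xi'\|>\ell$, they follow from the bounds $|p|\leq\varepsilon\ell$ and $\|\nabla p\|\leq C\varepsilon$ on $Z$.
\end{proof}

\begin{lem}\label{lem:renewal}
Let $Q$ be the uniform distribution on $[\frac12,\frac32]$, and let $\kappa$ be a signed measure on $[0,+\infty)$ with mass zero and an exponential moment. Then $m-m*Q=\kappa$ for some signed measure $m$ on $[0,+\infty)$ with an exponential moment.
\end{lem}
\begin{proof}
By the renewal theorem with exponential rate \cite[Chapter VII]{Asmussen}, $U:=\sum_{n\geq0}Q^{*n}=\delta_0+(1+r(t))dt$ on $[0,+\infty)$, where $r$ decays exponentially. The measure $m:=\kappa*U$ solves the equation. It equals $\kappa+\big((\kappa*r)(t)-\kappa((t,+\infty))\big)dt$, and so it has an exponential moment.
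\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AP} J. M. Altschuler and P. A. Parrilo. Acceleration by stepsize hedging: Silver Stepsize Schedule for smooth convex optimization. \emph{Math. Program.}, 2025.
\bibitem{Asmussen} S. Asmussen. \emph{Applied Probability and Queues}. 2nd ed., Springer, 2003.
\bibitem{ABHN} H. Attouch, R. I. Bo\c{t}, D. A. Hulett and D.-K. Nguyen. Recovering Nesterov accelerated dynamics from Heavy Ball dynamics via time rescaling. arXiv preprint, 2025.
\bibitem{BCN} R. I. Bo\c{t}, E. R. Csetnek and D.-K. Nguyen. Fast Optimistic Gradient Descent Ascent (OGDA) method in continuous and discrete time. \emph{Found. Comput. Math.} 25, 2025.
\bibitem{BS} R. I. Bo\c{t} and C. Schindler. Long-time analysis of stochastic Heavy Ball dynamics for convex optimization and monotone equations. arXiv preprint, October 2025.
\bibitem{GFJ} E. Ghadimi, H. R. Feyzmahdavian and M. Johansson. Global convergence of the Heavy-ball method for convex optimization. \emph{European Control Conference}, 2015.
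\bibitem{GTD} B. Goujaud, A. Taylor and A. Dieuleveut. Provable non-accelerations of the heavy-ball method. arXiv:2307.11291.
\bibitem{HZ} C. He and S. Zhang. Heavy-ball method under randomized schedules. Preprint, 2026 (quoted from memory).
\bibitem{LeGruyer} E. Le Gruyer. Minimal Lipschitz extensions to differentiable functions defined on a Hilbert space. \emph{Geom. Funct. Anal.} 19, 2009.
\bibitem{LRP} L. Lessard, B. Recht and A. Packard. Analysis and design of optimization algorithms via integral quadratic constraints. \emph{SIAM J. Optim.} 26, 2016.
\bibitem{Loomis} L. H. Loomis. A note on the Hilbert transform. \emph{Bull. Amer. Math. Soc.} 52, 1946.
\bibitem{MZ} J. Ma and J. Zhang. A lower bound for the heavy-ball method on smooth convex functions. Preprint, 2026 (quoted from memory).
\bibitem{NY} A. S. Nemirovski and D. B. Yudin. \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.
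\bibitem{Nesterov} Y. Nesterov. A method of solving a convex programming problem with convergence rate $O(1/k^2)$. \emph{Soviet Math. Dokl.} 27, 1983.
\bibitem{Opial} Z. Opial. Weak convergence of the sequence of successive approximations for nonexpansive mappings. \emph{Bull. Amer. Math. Soc.} 73, 1967.
\bibitem{Polyak} B. T. Polyak. Some methods of speeding up the convergence of iteration methods. \emph{USSR Comput. Math. Math. Phys.} 4, 1964.
\bibitem{RS} H. Robbins and D. Siegmund. A convergence theorem for non negative almost supermartingales and some applications. In \emph{Optimizing Methods in Statistics}, Academic Press, 1971.
\bibitem{SBC} W. Su, S. Boyd and E. J. Cand\`es. A differential equation for modeling Nesterov's accelerated gradient method: theory and insights. \emph{J. Mach. Learn. Res.} 17, 2016.
\bibitem{Wells} J. C. Wells. Differentiable functions on Banach spaces with Lipschitz derivatives. \emph{J. Differential Geom.} 8, 1973.
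\end{thebibliography}

\end{document}
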